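# Convergent trace formula for U(3) → SO(3) symmetry breaking and the end of the super-shell regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a trace formula for the shell energy of the three-dimensional oscillator $V=\frac12\omega^2r^2+\frac14\epsilon r^4$. It contains all periodic orbits, needs no coarse-graining, and converges at every energy, including the bifurcation energies. Let $n$ be the number of filled shells and $\lambda=\epsilon E/(\omega^4+\epsilon E)$. The formula differs from the exact quantum result by $O(1+\lambda^{4/3}n^{2/3})$ shell spacings, uniformly from the harmonic to the purely quartic limit. We use it to determine when the diameter and circle orbits dominate the shell energy. In mean square they do so for $\lambda^5n\ll1$, whereas the rational tori dominate for $\lambda^5n\gg1$. At the crossover the ratio of the two variances is asymptotically $\frac7{128}\lambda^5n$.

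## I. Introduction

Periodic orbit theory [1–5] relates the oscillations of the density of states $g(E)=\sum_j\delta(E-E_j)$ to classical dynamics. For a fermion system, the quantity of most direct interest is the second primitive of $g$,

$$\Omega(E)=\sum_j(E-E_j)_+ .\tag{1}$$

The ground-state energy of $\mathcal N$ independent spinless fermions is $\max_E[\mathcal NE-\Omega(E)]$. For unit mass, the extended Thomas-Fermi (ETF) approximation to (1) is

$$\Omega_{ETF}(E)=\int d^3r\left[\frac{p_F^5}{30\pi^2\hbar^3}-\frac{p_F\nabla^2V}{48\pi^2\hbar}\right],\qquad p_F=\sqrt{2(E-V)_+}\,.\tag{2}$$

We call $\Omega-\Omega_{ETF}$ the shell energy.

Brack, Ögren, Yu and Reimann [6] studied the Hamiltonian

$$H=\tfrac12p^2+\tfrac12\omega^2r^2+\tfrac14\epsilon r^4,\qquad \omega\ge0,\quad\epsilon>0,\tag{3}$$

in order to explain the super-shell beats of trapped Fermi gases [7]. Starting from Einstein-Brillouin-Keller (EBK) quantisation, they derived a trace formula for the diameter and circle orbits which stays finite in the U(3) limit. They found that these orbits dominate the gross-shell structure, even for $\omega=0$. Their formula diverges wherever a rational torus bifurcates from a repeated circle, and for $\omega>0$ these energies are dense.

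A single bifurcation of this kind can be treated with Fresnel integrals [4, 8, 9]. Later work extended the perturbative formula of [6] to other dimensions and powers [10], and included tori, bifurcations and shell energies for power-law potentials [11]. These are leading-order approximations without error bounds. They do not decide whether the infinitely many long orbits are negligible when taken together. The rigorous results closest to our problem [12–14] concern a fixed system, and do not cover the approach to a higher symmetry.

In this paper we treat the symmetry breaking and all bifurcations at once, and we estimate the error against the exact spectrum. The natural parameters are

$$\omega_E=(\omega^4+\epsilon E)^{1/4},\qquad n=\frac{E}{\hbar\omega_E},\qquad\lambda=\frac{\epsilon E}{\omega_E^4}\in(0,1].\tag{4}$$

Up to bounded factors, $\hbar\omega_E$ is the shell spacing and $n$ is the number of shells below $E$.

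Section II collects what we need about the classical actions and the quantum levels. In Section III we derive an explicit convergent orbit sum $\delta\Omega$ and prove that

$$|\Omega-\Omega_{ETF}-\delta\Omega|\le C\,\hbar\omega_E\,(1+\lambda^{4/3}n^{2/3})\qquad(n\ge n_0),\tag{5}$$

with absolute constants $C$ and $n_0$. In Section IV we show that, in root mean square and in units of $\hbar\omega_E$, the tori have size $(\lambda n)^{3/2}$. This is to be compared with $n^2/(1+\lambda n)$ for the diameter and circle. The tori therefore take over at $\lambda\sim n^{-1/5}$, while the anharmonicity is still small. Two appendices contain the proofs for Section II.

## II. Classical actions and quantum levels

### A. Scaled variables

We fix a reference energy and choose units in which $\hbar=\omega_E=1$. Then

$$E=n,\qquad\epsilon=\lambda/n,\qquad a\equiv\omega^2=\sqrt{1-\lambda}.$$

The units are kept fixed when the energy varies in $[n/4,4n]$. We assume that $n$ is large. Unless stated otherwise, the constants implied by $O$, $\lesssim$ and $\asymp$ are independent of $n$ and $\lambda$. A function of energy and actions belongs to the class $\mathcal S(A)$ if its derivatives of each order $j\geq0$ are $O(An^{-j})$.

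### B. The radial action

Let $S_r(E,L)$ be the radial action at angular momentum $0\le L\le L_m(E)$, and let $T_r=2\pi/\omega_r=\partial_ES_r$ be the radial period. We write $S_r''=\partial_L^2S_r$ and put

$$J(E,L)=S_r/\pi+L .$$

The diameter and circle orbits have actions $S_d=2\pi J(E,0)$ and $S_c=2\pi J(E,L_m)=2\pi L_m$. Their periods are $T_d$ and $T_c$.

Appendix A shows that the partial derivatives of $J$ have the form

$$J_E=\frac{T_r}{\pi}=\tau(a,\epsilon E,\epsilon^2L^2),\qquad J_L=1-\frac{2\omega_\phi}{\omega_r}=2\epsilon L\,\chi(a,\epsilon E,\epsilon^2L^2).\tag{6}$$

Here $\omega_\phi$ is the angular frequency, and $\tau(a,u,v)$ and $\chi(a,u,v)$ are positive and analytic on $[0,\infty)^3\setminus\{0\}$. Equation (6) continues $J$ and $S_r$ to $L>L_m$, where they describe complex ("ghost") tori.

The same appendix shows that $\tau_v<0$, that $J_{LL}>0$, and that $J_L\to1/3$ as $\epsilon L\to\infty$. Hence $\epsilon L$ is bounded in the range $J_L\le1/5$. In this range, compactness gives

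$$J_E\asymp1,\qquad J_L\asymp\epsilon L,\qquad J_{LL}\asymp\epsilon .\tag{7}$$

For $L\le L_m\asymp n$ we have $J\in\mathcal S(n)$.

The circle has squared radius $z_0=2E/(a+\sqrt{a^2+3\epsilon E})$. Its frequencies satisfy $\omega_\phi^2=a+\epsilon z_0$ and $\omega_r^2=4a+6\epsilon z_0$. Their ratio $w=\omega_r/\omega_\phi$ lies in $(2,\sqrt6\,]$, and

$$\beta\equiv J_L(E,L_m)=1-2/w\asymp\lambda,\qquad\beta<0.184 .\tag{8}$$

For $\omega>0$, $\beta$ increases strictly with $E$. For $\omega=0$ it is an irrational constant.

### C. Accuracy of the EBK levels

We label the exact levels $E_{IL}$ by the positive half-integers $I=n_r+\frac12$ and $L=\ell+\frac12$. Their degeneracy is $2L$. The EBK energy $\mathcal E(I,L)$ is the solution of $J=2I+L$. Thus $\mathcal E\le E$ means $L\le L_m$ and $I\le I_E(L)\equiv S_r/2\pi$. By (6), $\partial_I\mathcal E=\omega_r$ and $\partial_I^2\mathcal E\in\mathcal S(\epsilon)$.

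Appendix B proves that, whenever $E_{IL}$ or $\mathcal E$ lies in $[n/4,4n]$,

$$E_{IL}=\mathcal E(I,L)+\mathcal E_2(I,L)+O(n^{-3}),\qquad\mathcal E_2\in\mathcal S(\epsilon).\tag{9}$$

This holds down to $n_r=0$ and $\ell=0$. Both $\mathcal E/n$ and $n\mathcal E_2$ depend only on $I/n$, $L/n$ and $\lambda$.

## III. Uniform trace formula for all periodic orbits

### A. Sums over the angular momentum

Let $b_k(x)=B_k(\{x+\frac12\})$, where $B_k$ are the Bernoulli polynomials and $\{\cdot\}$ is the fractional part. Then

$$b_1=-\sum_{k\ge1}\frac{(-1)^k\sin2\pi kx}{\pi k},\quad b_2=\sum_{k\ge1}\frac{(-1)^k\cos2\pi kx}{\pi^2k^2},\quad b_3=\frac32\sum_{k\ge1}\frac{(-1)^k\sin2\pi kx}{\pi^3k^3}.\tag{10}$$

For $G\in\mathcal S(A)$ and $x_1\lesssim n$, the Euler-Maclaurin formula for a sum over half-integers reads

$$\sum_{0<x\le x_1}G(x)=\int_0^{x_1}G\,dx+\sum_{k=1}^K\frac{(-1)^k}{k!}\big[b_kG^{(k-1)}\big]_0^{x_1}+O(An^{-K}).\tag{11}$$

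We first estimate $Z_N=\sum_{L\le L_1}Le^{2\pi iNI_E(L)}$ for $N\ge1$ and any $L_1\le L_m$. We use two estimates of van der Corput [15, Theorem 5.9 and Lemma 4.8], for sums over an interval of length $O(n)$:

- If $f''\asymp\mu$, then $\sum e^{2\pi if}=O(n\mu^{1/2}+\mu^{-1/2})$.
- If $f'$ is monotone and $|f'|\le\frac34$, then $\sum e^{2\pi if}=\int e^{2\pi if}+O(1)$.

The weight $L$ is inserted by partial summation.

For $N\beta\ge\frac12$, the first estimate with $\mu=N\epsilon$ gives $Z_N=O(n^{3/2}(N\lambda)^{1/2})$. For $N\beta<\frac12$ we have $NI_E'+N/2\in[0,\frac14]$, and the second estimate applies after an integer slope is removed. For odd $N$ it gives $Z_N=O(n)$. For even $N$ it gives $|Z_N|=|\int Le^{i\pi NJ}dL|+O(n)$. Since $L\,dL=dJ/2\epsilon\chi$, this is $O(1/N\epsilon)$. In all cases

$$|Z_N|\lesssim(N\epsilon)^{-1}+n^{3/2}(N\lambda)^{1/2}.\tag{12}$$

The Erdős-Turán inequality [16] states that, for every $K\ge1$,

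$$\Big|\sum_{L\le L_1}L\,b_1(I_E)\Big|\lesssim\frac{n^2}K+\sum_{N\le K}\frac{|Z_N|}N .$$

We choose $K=(n/\lambda)^{1/3}$. For $b_3$ we use (10) directly. After partial summation we obtain, for any $W\in\mathcal S(1)$,

$$\sum_{L\le L_m}L\,W\,b_k(I_E)=O(R/\epsilon)\quad(k=1,3),\qquad R\equiv1+\lambda^{4/3}n^{2/3}.\tag{13}$$

Applying (11) with $K=1$, first in $I$ and then in $L$, and noting that $n\le R/\epsilon$, we deduce

$$\sum_{\mathcal E\le E}2L\,W(I,L)=\iint_{\mathcal E\le E}2L\,W\,dI\,dL+O(R/\epsilon).\tag{14}$$

### B. Reduction to trace integrals

The operator $H/n$ is unitarily equivalent to $-\frac12h^2\nabla^2+\tilde V$, with $h=1/n$ and $\tilde V=\frac12ar^2+\frac14\lambda r^4$. For $F\in C_c^\infty$, the Wigner-Kirkwood expansion is a theorem [17]:

$$\mathrm{Tr}\,F(H/n)=\frac1{(2\pi h)^3}\iint\Big[F-\frac{h^2}{24}\nabla^2\tilde V\,F''\Big]d^3r\,d^3p+O(h),\tag{15}$$

where $F$ and $F''$ are evaluated at $\frac12p^2+\tilde V$. The remainder is uniform in $\lambda$, because the symbol estimates relative to the weight $1+p^2+\tilde V$ are uniform.

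Take $E$ near $n$. Let $\varphi$ be a smooth function equal to 0 below $\frac13$ and to 1 above $\frac12$, and put $f(x)=\varphi(x/n)(E-x)_+$. We call a term *regular* if it has the form $n^4C_0+n^2C_2$, where the coefficients depend only on $\lambda$ and, continuously, on $E/n$. By (15), $\Omega-\mathrm{Tr}f(H)$ is regular up to $O(1)$.

By (9),

$$f(E_{IL})=f(\mathcal E)+f'(\mathcal E)\,\mathcal E_2+O(n^{-3}),$$

with an additional error $O(\epsilon)$ when $|\mathcal E-E|\lesssim\epsilon$. There are $O(n^3)$ states in all. By (14), only $O(\epsilon n^2+R/\epsilon)=O(R/\epsilon)$ of them carry the additional error. Also by (14), the sum of $2Lf'(\mathcal E)\mathcal E_2$ is regular up to $O(R)$.

It remains to sum $2LW$ with $W=f(\mathcal E)$, which is of class $\mathcal S(n)$ in the region $\mathcal E\le E$. Formula (11) with $K=3$ gives

$$\sum_{I\le I_E}W=\int_0^{I_E}W\,dI+\frac{W_I(0,L)}{24}-\frac{\omega_r}2b_2(I_E)+\frac{\partial_I^2\mathcal E}6\,b_3(I_E)+O(n^{-2}).$$

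We multiply by $2L$ and sum over $L\le L_m$. By (13), the last two terms contribute $O(R)$. To the first two we apply (11) again:

- The function $2L\int W\,dI\in\mathcal S(n^3)$ has a double zero at $L_m$, with second derivative $2L_m\omega_r/w^2$.
- The function $LW_I(0,L)/12\in\mathcal S(n)$ equals $-L_m\omega_r/12$ at $L_m$.

The integrals and the boundary terms at $L=0$ are regular. Therefore

$$\Omega=\Omega_0+X+B+O(R),\tag{16}$$

where $\Omega_0$ is regular and

$$X=-\sum_{L\le L_m}L\,\omega_r\,b_2(I_E),\qquad B=L_m\omega_r\Big[\frac{b_1(L_m)}{12}-\frac{b_3(L_m)}{3w^2}\Big].$$

In the product $L_m\omega_r$, the frequency is always taken at $L_m$. If $L_m$ is itself a half-integer, the term $L=L_m$ of the original sum vanishes. We then count it with weight $\frac12$ and put $b_1=0$, in agreement with (10).

To identify $\Omega_0$, fix $\lambda$ and integrate (16) against a test function of $E/n$. The left side becomes $n$ times a trace of the form (15), which yields the integral of $\Omega_{ETF}$ up to $O(1)$. On the right, $X+B+O(R)=O(n^{3/2})$ by (10) and (12). Comparing the coefficients of $n^4$ and $n^2$ gives $\Omega_0=\Omega_{ETF}$.

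Finally, we insert (10) into $X$ and apply Poisson summation in $L$:

$$X=\sum_{N\ge1}\sum_{M\in\mathbb Z}\sigma_{NM}\,\mathrm{Re}\,\mathcal I_{NM},\qquad\sigma_{NM}=-\frac{(-1)^{N+M}}{\pi^2N^2},\qquad\mathcal I_{NM}=\int_0^{L_m}Ae^{i\Phi}dL .\tag{17}$$

The sum over $M$ is taken symmetrically, and

$$A=L\omega_r,\qquad\Phi=NS_r+2\pi ML=\pi(NJ-mL),\qquad m=N-2M .$$

### C. Evaluation of the trace integrals

We need estimates whose errors can be summed over all $N$ and $M$. Each integral has an upper end-point term

$$c_{NM}=\sigma_{NM}\frac{L_m\omega_r\sin MS_c}{\Phi'(L_m)},\qquad\Phi'(L_m)=\pi(N\beta-m)=2\pi(M-N/w).\tag{18}$$

#### 1. Non-stationary terms: $m<0$ or $m>N/5$

By (7) and (8), $|\Phi'|\gtrsim|m|$ and $A\Phi''\lesssim NJ_L\lesssim|\Phi'|$. Also $A(0)=0$, $A'=O(1)$, $A''=O(\epsilon)$ and $\Phi'''=O(\epsilon\Phi'')$.

One integration by parts produces (18). A second leaves boundary terms $O(m^{-2})$ and an integrand $O(\epsilon|\Phi'|^{-2}+\Phi''|\Phi'|^{-3})$, whose integral is also $O(m^{-2})$. The term of (17) is thus $c_{NM}+O(N^{-2}m^{-2})$.

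#### 2. Diameter orbit: $m=0$

With $J$ as integration variable,

$$\mathcal I_{2M,M}=\int_{S_d/2\pi}^{S_c/2\pi}Ye^{2\pi iMJ}dJ,\qquad Y=\frac{L\omega_r}{J_L}=\frac1{\epsilon\tau\chi}.$$

Although $Y\asymp1/\epsilon$, the derivative $dY/dJ=\chi^{-1}\partial_v(\tau\chi)^{-1}$ has size and total variation $O(1)$. The end-point values of $Y$ are

$$Y_d=\frac{4\pi^2}{T_d\,S_r''(E,0)},\qquad Y_c=\frac{L_m\omega_r}\beta .$$

Two integrations by parts give $c_{2M,M}+d_M+O(M^{-4})$ for the term of (17), where

$$d_M=\frac{(-1)^M\,Y_d\sin MS_d}{8\pi^3M^3}.\tag{19}$$

#### 3. Real and ghost tori: $0<m\le N/5$

This is the range $2M<N\le5M/2$. The equation $J_L=m/N$ has a unique solution $L_{NM}\asymp m/N\epsilon$, which is a real torus if $m<N\beta$. Define

$$S_{NM}=NS_r(E,L_{NM})+2\pi ML_{NM},\qquad\xi_{NM}=\mathrm{sgn}(L_m-L_{NM})\sqrt{MS_c-S_{NM}}\,.\tag{20}$$

Following Bleistein [18], we substitute $\Phi=S_{NM}+s^2$, with $s$ increasing from $s_0<0$ to $\xi=\xi_{NM}$, and we write $A\,dL/ds=q_0+s\,q_1(s)$.

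By (6) and (7), $s\sqrt{\epsilon/N}$ is a smooth function of the bounded variable $\epsilon L$, with first derivative $\asymp1$ and all derivatives uniformly bounded. Likewise $\epsilon A$ is a smooth function of $\epsilon L$. It follows that

$$q_0\asymp\frac m{(N\epsilon)^{3/2}},\qquad|s_0|\asymp\frac m{\sqrt{N\epsilon}},\qquad|\xi|\asymp\frac{|N\beta-m|}{\sqrt{N\epsilon}},\qquad|q_1|\lesssim\frac1{N\epsilon},\tag{21}$$

and that $q_1'$ has size and total variation $O(\epsilon^{-1/2}N^{-3/2})$.

Introduce the transition function

$$U(\xi)=\frac{e^{-i\pi/4}}{\sqrt\pi}\left[\int_{-\infty}^\xi e^{is^2}ds-\frac{e^{i\xi^2}}{2i\xi}\right],\qquad|U(\xi)-\theta(\xi)|\lesssim\min(|\xi|^{-1},|\xi|^{-3}),\tag{22}$$

where $\theta$ is the step function. One integration by parts gives the identity

$$\mathcal I_{NM}=\frac{Ae^{i\Phi}}{i\Phi'}\bigg|_{L_m}+\sqrt\pi\,q_0\,e^{i(S_{NM}+\pi/4)}\,[U(\xi)-U(s_0)]+\frac i2e^{iS_{NM}}\int_{s_0}^\xi q_1'e^{is^2}ds .$$

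The end-point term and the term containing $U(\xi)$ add up to

$$e^{iS_{NM}}\Big[q_0\int_{-\infty}^\xi e^{is^2}ds+\frac{q_1(\xi)}{2i}e^{i\xi^2}\Big],\tag{23}$$

so their poles at the bifurcation $\xi=0$ cancel.

We discard the other two terms. By (21), $q_0U(s_0)=O(m^{-2})$. The integral of $q_1'$ is always $O(\epsilon^{-1/2}N^{-3/2})$. For $m>2N\beta$ we have $\xi<0$, and this integral gains a factor $1/|\xi|$, which makes it $O(1/Nm)$. The total error is at most a constant times

$$1+\sum_{N\ge1/(2\beta)}N^{-2}\,(N\beta)\,\epsilon^{-1/2}N^{-3/2}\lesssim1+\lambda^2n^{1/2}\lesssim R .$$

What remains of the term in (17) is $c_{NM}+t_{NM}$, with

$$t_{NM}=-(-1)^{N+M}\mathcal A_{NM}\,\mathrm{Re}\big[e^{i(S_{NM}+\pi/4)}U(\xi_{NM})\big],\tag{24}$$

$$\mathcal A_{NM}=\sqrt{\frac8\pi}\;\frac{L}{N^{5/2}\,T_r\sqrt{S_r''}}\bigg|_{L=L_{NM}}\asymp\frac{m}{\epsilon^{3/2}N^{7/2}}.\tag{25}$$

#### 4. Circle orbit

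Let $p_{NM}$ denote the term retained in each of the three cases. We have shown that

$$X=\sum_{N\ge1}\sum_Mp_{NM}+O(R).\tag{26}$$

To interchange the sums, note that $p_{N0}=0$. For $M\ne0$ subtract $c^0_{NM}=\sigma_{NM}L_m\omega_r\sin(MS_c)/2\pi M$, whose double series is a product of two convergent series. At fixed $n$ and $\lambda$, the differences $p_{NM}-c^0_{NM}$ are absolutely summable. They are $O(N^{-5/2})$ for $0\le m\le N/5$, by (19), (21) and (23). Otherwise they are $O(1/[N|M|(N+|M|)])$, by (18).

For $M\ge1$ we now collect the terms $c_{N,\pm M}$, much as in [6]. The partial fraction expansion of $1/\sin\pi x$ gives

$$\sum_{N\ne0}\frac{(-1)^N}{N^2(x-N)}=\frac\pi{x^2\sin\pi x}-\frac{\pi^2}{6x}-\frac1{x^3}.$$

With $x=Mw$ we find

$$\sum_{N\ge1}(c_{NM}+c_{N,-M})=c_M+(-1)^ML_m\omega_r\sin MS_c\Big[\frac1{12\pi M}+\frac1{2\pi^3w^2M^3}\Big],$$

where

$$c_M=-\frac{(-1)^M\,L_m\sin MS_c}{\pi M^2\,T_c\sin\pi Mw}.\tag{27}$$

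By (10), the extra terms sum over $M$ to exactly $-B$, so they cancel $B$ in (16). The part proportional to $1/M$ is the contribution of the $c^0_{N,\pm M}$. The series that remains therefore converges absolutely.

### D. The trace formula

Combining (16) and (26), we have proved our first result. *For all $\omega\ge0$, $\epsilon>0$ and $n\ge n_0$, with $\hbar=1$,*

$$\boxed{\;\Omega(E)=\Omega_{ETF}(E)+\sum_{M=1}^\infty\Big[d_M+c_M+\!\!\sum_{2M<N\le5M/2}\!\!t_{NM}\Big]+O\big(\omega_E[1+\lambda^{4/3}n^{2/3}]\big).\;}\tag{28}$$

*The terms are given by (19), (24) and (27), and the implied constant is absolute. Each bracket has only removable singularities, and the series of brackets converges absolutely.*

This series is the $\delta\Omega$ of (5). For $\lambda\le n^{-1/2}$, which includes the U(3) limit, the error is a bounded number of quanta, although $\Omega$ is of order $n^4$. For every $\lambda$, it is smaller than the super-shell amplitude $n^2/(1+\lambda n)$ by a factor $O(n^{-1/3})$.

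Two consequences are immediate. If the Fermi energy lies in $[E,2E]$, maximising over that interval gives the ground-state energy with the same error. For a smooth kernel $\rho_\gamma(x)=\rho(x/\gamma)/\gamma$ supported in $|x|\le\gamma\le E/2$, the relation $g=\Omega''$ gives

$$g*\rho_\gamma=(\Omega_{ETF}+\delta\Omega)*\rho_\gamma''+O(\omega_ER/\gamma^2).$$

If one replaces $U$ by $\theta$ and differentiates only the phases, the second derivative of (28) reproduces the three amplitudes of [6].

## IV. Competition of the tori with the diameter and circle orbits

We write $\langle\cdot\rangle$ for the energy average over $[E,2E]$, and $\|F\|=\langle F^2\rangle^{1/2}$. The units and the parameters $n$ and $\lambda$ refer to the lower end of this interval.

### A. The super-shell term

The terms with $m=0$ consist of the diameter and the part of the circle that is singular in the U(3) limit. By (10) they sum to

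$$\delta\Omega_{ss}=\sum_{M\ge1}(d_M+c_{2M,M})=\frac1{12}\Big[Y_d\,b_3\Big(\frac{S_d}{2\pi}\Big)-Y_c\,b_3\Big(\frac{S_c}{2\pi}\Big)\Big].\tag{29}$$

The beat phase is $\vartheta=(S_c-S_d)/2\pi=\int_0^{L_m}J_L\,dL\asymp\lambda n$. Since $Y_d\asymp1/\epsilon$ and $Y_c-Y_d=O(\vartheta)$,

$$|\delta\Omega_{ss}|\lesssim n^2/(1+\lambda n).\tag{30}$$

Now let $\lambda$ be small. Then $d\vartheta/dE\asymp\lambda$ and $d^2\vartheta/dE^2=O(\epsilon)$. While $S_d$ advances by $2\pi$, $Y_d$ changes by $O(1)$, $\vartheta$ changes by $O(\lambda)$, and $S_d$ is linear in $E$ up to $O(\epsilon)$. On such an interval, (29) agrees up to $O(n)$ with a periodic function of mean square

$$\frac{Y_d^2}{32\pi^6}\sum_{k\ge1}\frac{\sin^2\pi k\vartheta}{k^6}.$$

Since $\langle\sin^2\pi\vartheta\rangle\gtrsim\min(1,\lambda^2n^2)$, the order (30) is attained by $\|\delta\Omega_{ss}\|$ for small $\lambda$. If $\lambda\to0$ and $\lambda n\to\infty$, each $\sin^2$ averages to $\frac12$, and $Y_d\sim8/\epsilon$ by Appendix A. Hence

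$$\langle\delta\Omega_{ss}^2\rangle\sim\frac1{945\,\epsilon^2}.\tag{31}$$

### B. Separation of the tori

Put $\Omega_{rest}=\Omega-\Omega_{ETF}-\delta\Omega_{ss}$. By (16) and (26), it equals the sum of the $p_{NM}$ with $m\ne0$, up to $O(n)$. We compare it with the Berry-Tabor sum over the real tori,

$$\delta\Omega_T=-\sum_{0<m<N\beta}(-1)^{N+M}\mathcal A_{NM}\cos(S_{NM}+\pi/4).$$

Call a pair *resonant* if $0<m\le N/5$ and $|N\beta-m|<\frac12$. The non-resonant pairs give two kinds of correction.

- Their terms $c_{NM}$ sum to $O(n)$. Indeed, $\sum_Me^{iMx}/(M-\alpha)$ is bounded uniformly in $x$ and $\alpha$ once the denominators are kept away from zero.
- Replacing $U$ by $\theta$ costs $O(\mathcal A_{NM}|\xi|^{-3})=O(N^{-2}m^{-2})$ for $m>2N\beta$. Otherwise it costs $O(\mathcal A_{NM}\xi^{-2})=O(m\epsilon^{-1/2}N^{-5/2}|N\beta-m|^{-2})$. These errors sum to $O(1+\lambda n^{1/2})$.

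For the resonant pairs we use either (18) and (22), or the regular form (23). This gives

$$\Omega_{rest}=\delta\Omega_T+O(n+\Gamma),\qquad\Gamma=\sum_{\rm resonant}\frac n{N^2}\min\Big(\frac1{|N\beta-m|},\frac1{\sqrt{N\epsilon}}\Big).\tag{32}$$

For fixed $m$, all resonant $N$ are $\asymp m/\lambda$. The one nearest to $m/\beta$ contributes $O(\lambda^2n^{3/2}m^{-5/2})$. The others together contribute $O(n\lambda m^{-2}\log(2/\lambda))$. Hence $\Gamma\lesssim\lambda^2n^{3/2}+n$.

For $\lambda\ge\lambda_0>0$ we need a better bound on average. We have

$$n^{-3/2}\Gamma\le\sum_{N\ge1}\frac1{N^2}\min\Big(\frac{n^{-1/2}}{\mathrm{dist}(N\beta,\mathbb Z)},\frac1{\sqrt{N\lambda}}\Big).$$

The quantity $\beta$ depends only on $\lambda$ and the scaled energy, and it is irrational at almost every energy. The norm of the right side is therefore continuous in $\lambda\in[\lambda_0,1]$ and decreases to zero as $n\to\infty$. By Dini's theorem the convergence is uniform. As $\lambda_0$ is arbitrary, the two bounds on $\Gamma$ give

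$$\|\Omega_{rest}-\delta\Omega_T\|=o\big((\lambda n)^{3/2}\big)+O(n)\qquad(n\to\infty),\tag{33}$$

uniformly in $\lambda\in(0,1]$.

### C. Mean square of the torus sum

The period of a torus is

$$T_{NM}=\frac{dS_{NM}}{dE}=N\,\mathcal T(\epsilon E,x^2),\qquad x=m/N,$$

where $\mathcal T=\pi\tau$ is evaluated at the solution $v$ of $4v\chi^2=x^2$. By Section II B, $\mathcal T$ is smooth, $\mathcal T\asymp1$, and $-\partial\mathcal T/\partial(x^2)\asymp1$. At fixed $m$ this implies $\partial_NT\ge\mathcal T$. The periods $T$ and $T'$ of two tori thus satisfy

$$|T-T'|\gtrsim|N-N'|\quad(m=m'),\qquad|T-T'|\asymp|m^2-m'^2|/N\quad(N=N').\tag{34}$$

A product of two torus terms oscillates with the phases $\psi=S\pm S'$. Because $\beta$ is monotone, the energies at which both tori are real form an interval. For the sum phases and for all difference phases used below, differentiating $N\mathcal T$ shows that $|\psi''|\lesssim|\psi'|/n$. Also $|\partial_E\mathcal A|\lesssim\mathcal A/n$. Integration by parts over any subinterval therefore gives

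$$|\langle\mathcal A\mathcal A'e^{i\psi}\rangle|\lesssim\frac{\mathcal A\mathcal A'}{n\min|\psi'|}.\tag{35}$$

*Upper bound.* Fix $m$ and $K\ge0$, and consider the real tori with $N>K/\lambda$. They also satisfy $N\gtrsim m/\lambda$, so (25) gives

$$\sum_N\mathcal A\lesssim\frac{\lambda n^{3/2}\,m}{(K+m)^{5/2}},\qquad\sum_N\mathcal A^2\lesssim\frac{(\lambda n)^3m^2}{(K+m)^6}.\tag{36}$$

By (34) and (35), their sum has mean square $O(\sum\mathcal A^2+(\sum\mathcal A)^2/n)$. By the triangle inequality in $m$, the part of $\delta\Omega_T$ with $N>K/\lambda$ has norm

$$O\big([(\lambda n)^{3/2}+\lambda n]\,(1+K)^{-1/2}\big).\tag{37}$$

*Lower bound.* Restrict the average to a subinterval $[E,(1+\delta)E]$ on which $\beta$ grows by less than 5%. Here $\delta>0$ can be chosen as an absolute constant. Let $\Theta$ be the part of $\delta\Omega_T$ with $m=1$ and $1<N\beta(E)\le\frac32$. By (8), this range of $N$ has length greater than 2, so it contains $\asymp1/\lambda$ odd integers. For these terms, $\sum\mathcal A^2\asymp(\lambda n)^3$.

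Their periods are separated from those of all other tori. For $m'=1$ this is (34). For $m'\ge2$ we have $N'>2/\beta$, and we use the explicit periods from [6, Appendix C]:

$$T_r(E,0)=\frac{2\mathbf K(\kappa_0)}{(a^2+4\epsilon E)^{1/4}},\qquad T_r(E,L_m)=\frac\pi{(a^2+3\epsilon E)^{1/4}}.$$

Here $\mathbf K$ is the complete elliptic integral and $\kappa_0^2\le\frac12$, so the ratio of these two periods is below $1.19$. As $T_r$ decreases with $L$, we obtain $T/T'\le1.19\times1.575/2<0.94$.

Equations (35) and (36) now give

$$\langle\Theta\,\delta\Omega_T\rangle=\tfrac12\sum_\Theta\langle\mathcal A^2\rangle+O(\lambda^2n^2).$$

For large $\lambda n$ we also have $\|\Theta\|\lesssim(\lambda n)^{3/2}$. The Cauchy-Schwarz inequality then yields $\|\delta\Omega_T\|\gtrsim(\lambda n)^{3/2}$ on the subinterval, and hence on $[E,2E]$.

*Weak anharmonicity.* Let $\lambda\to0$ and $\lambda n\to\infty$. For fixed $K$, the real tori with $N\le K/\lambda$ have $m\lesssim K$ and $T=N\mathcal T(\epsilon E,0)+O(K\lambda)$. Their periods differ by $\gtrsim1$ for different $N$, and by $\gtrsim\lambda/K$ for equal $N$. By (35), all cross terms together are $o((\lambda n)^3)$. By (37), we may afterwards let $K\to\infty$.

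In this limit $T_r\sim\pi$, $S_r''\sim\pi\epsilon/4$, $L_{NM}\sim4m/N\epsilon$ and $\beta\sim\epsilon E/4$. Hence $\mathcal A^2\sim512\,m^2/(\pi^4\epsilon^3N^7)$. The sum over $N>m/\beta$ with $N\equiv m\pmod 2$ is asymptotic to $\epsilon^3E^6/(96\pi^4m^4)$. Using $\sum m^{-4}=\pi^4/90$, we obtain

$$\langle\delta\Omega_T^2\rangle\sim\frac12\Big\langle\sum\mathcal A^2\Big\rangle\sim\frac{\epsilon^3\langle E^6\rangle}{17280}.\tag{38}$$

### D. The crossover

Collecting these estimates gives our second result, which concerns the exact quantum spectrum. *There are absolute constants $c,C>0$ such that, for $n\ge n_0$ and in units of $\hbar\omega_E$,*

$$\boxed{\;c(\lambda n)^{3/2}-Cn\;\le\;\|\Omega-\Omega_{ETF}-\delta\Omega_{ss}\|\;\le\;C\big[(\lambda n)^{3/2}+n\big].\;}\tag{39}$$

*As $n\to\infty$, the ratio $\|\Omega_{rest}\|/\|\delta\Omega_{ss}\|$ tends to zero if $\lambda^5n\to0$, and to infinity if $\lambda^5n\to\infty$. In the second case, the whole shell energy is asymptotic in mean square to the torus sum $\delta\Omega_T$. If $\lambda\to0$ and $\lambda^3n\to\infty$, then, with $\hbar=\omega=1$,*

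$$\boxed{\;\frac{\langle\Omega_{rest}^2\rangle}{\langle\delta\Omega_{ss}^2\rangle}\sim\frac7{128}\,\epsilon^5\langle E^6\rangle .\;}\tag{40}$$

The last formula follows from (31), (33) and (38), and its range of validity contains the crossover.

Equations (32) and (36) also give the pointwise bound $|\Omega_{rest}|\lesssim\lambda n^{3/2}+n$. For $\lambda\ll n^{-1/4}$, the closed form (29) therefore describes the shell energy at every single energy, with an error that is small compared with its amplitude.

## V. Summary and conclusions

The trace formula (28) holds through the breaking of U(3) symmetry, through all bifurcations, and in the quartic limit, with one error bound against the exact spectrum. It allows a precise test of the conclusion of Brack et al. [6] that the diameter and circle orbits dominate.

For the shell energy, with $\hbar=\omega=1$ and small $\epsilon$, that conclusion holds up to $E\asymp\epsilon^{-5/6}$. This range contains of order $\epsilon^{-2/3}$ super-shell beats. It ends before the potential becomes strongly anharmonic at $E\asymp1/\epsilon$. At any fixed $\epsilon>0$, including the quartic case, the tori eventually dominate. This does not conflict with the numerical comparisons in [6], which concern coarse-grained densities at moderate energies.

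Several ingredients are due to others. The trace integral, the individual amplitudes and the summation of the circle terms follow [4, 6]. The connection between edge terms and stable orbits goes back to Richens [8], and the combination (23) is the type of uniform approximation given by Kaidel and Brack [9]. Magner et al. [11] use error functions for the same purpose. Lattice-point methods for integrable spectra were developed by Colin de Verdière [12] and Bleher [13]. Córdoba, Fefferman and Seco [14] estimated the analogous oscillating sum for the Thomas-Fermi atom. The diagonal sum in (38) is the usual estimate of a shell-energy variance [19], justified here by (35). To our knowledge, the uniform bound (28) and the crossover (39), (40) are new.

We have not computed $n_0$ or the constants in the error terms. Whether the super-shell term dominates pointwise, and not only in mean square, for $n^{-1/4}\lesssim\lambda\ll n^{-1/5}$ remains open.

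## Appendix A: Derivatives of the radial action

Put $z=r^2$ and $Q(z)=2Ez-az^2-\frac12\epsilon z^3-L^2$. For $0<L<L_m$, the zeros of $Q$ are $z_3<0<z_1<z_2$, and

$$T_r=\int_{z_1}^{z_2}\frac{dz}{\sqrt Q},\qquad\partial_LS_r=-L\int_{z_1}^{z_2}\frac{dz}{z\sqrt Q}.$$

Continue $\sqrt Q$ from $(z_1,z_2)$ through the upper half plane. It is negative on $(-\infty,z_3)$, imaginary on the other two intervals, and equal to $iL$ at $z=0$. The integrals of $1/\sqrt Q$ and $1/(z\sqrt Q)$ along $\mathbb R+i0$ vanish. Their real parts give, with positive square roots,

$$T_r=\int_{-\infty}^{z_3}\frac{dz}{\sqrt Q},\qquad\partial_LS_r=-\pi+L\int_{-\infty}^{z_3}\frac{dz}{|z|\sqrt Q}.$$

We substitute $z=-x/\epsilon$ and write $u=\epsilon E$, $v=\epsilon^2L^2$ and $P(x)=\frac12x^3-ax^2-2ux$. This gives (6) with

$$\tau=\frac1\pi\int_{x_0}^\infty\frac{dx}{\sqrt{P-v}},\qquad\chi=\frac1{2\pi}\int_{x_0}^\infty\frac{dx}{x\sqrt{P-v}}.$$

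Here $x_0(v)$ is the positive zero of $P-v$. It is unique and simple, because $(P-v)/x^3$ has a positive derivative. The substitution $x=x_0t$ then shows that $\tau$ and $\chi$ are analytic. At $(a,u,v)=(1,0,0)$ the integrals are elementary and give $\tau=1$, $\chi=\frac18$.

For $(a,u)\neq0$ write $P=\frac12x(x-x_+)(x+x_-)$, with $x_\pm=\sqrt{a^2+4u}\pm a$. Both $P'$ and $P''$ are positive for $x\ge x_+$. The representation

$$\tau=\frac1\pi\int_0^\infty\frac{dt}{\sqrt t\,P'(x_0(v+t))}$$

therefore shows that $\tau_v<0$. Similarly, the substitution $P=vt$ gives

$$J_L=\frac1\pi\int_1^\infty\frac{dt}{t\sqrt{t-1}\;\kappa(x_0(vt))},\qquad\kappa(x)=\frac{xP'}P=3+\frac{x_+}{x-x_+}-\frac{x_-}{x+x_-}.$$

Since $x_+\ge x_-$, we have $\kappa'<0$, and $\kappa\to3$ at infinity. Thus $J_{LL}>0$ for $L>0$, and $J_L\to\frac13$. At $L=0$ we have $J_{LL}=2\epsilon\chi>0$. For related monotonicity results in power-law potentials, see [20].

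## Appendix B: Correction to the EBK levels

Expansions like (9) are familiar for integrable systems [12]. We include a proof because we need uniformity in $\lambda$ and at both edges of the lattice. It combines hypervirial relations with the Hellmann-Feynman theorem, an idea used in perturbation theory by Swenson and Danforth [21].

Consider $-\frac12h^2\nabla^2+V_s$, where

$$V_s=\tfrac12az+\tfrac14uz^2,\qquad a=1-s,\quad u=2s-s^2,\quad0\le s\le1 .$$

This is $H/n$ for $h=1/n$ and $s=1-\sqrt{1-\lambda}\le\lambda$. Each radial eigenvalue $e(s)$ is simple, analytic for $s>0$, and continuous at $s=0$ [22], where it equals $h(2I+L)$.

Put $y=h^2L^2$ and $Q=2ez-az^2-\frac12uz^3-y$. Hardy's inequality gives $e\ge\min(V_s+y/2z)$, so the pair $(e,y)$ is classically allowed. As long as $e$ stays in a fixed compact subset of $(0,\infty)$, the parameters $(s,e,y)$ therefore range over a compact set.

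*Hypervirial identity.* Write the reduced radial wave function as $z^{-1/4}\phi(z)$. Then $\phi''+q\phi=0$ with $q=(Q+h^2)/4h^2z^2$, and the probability measure is $\phi^2dz/2z$. The function $\rho=\phi^2$ obeys $\rho'''+4q\rho'+2q'\rho=0$.

Multiply this equation by $zk(z)$, with $k\in C_c^\infty[0,\infty)$, and integrate by parts. The boundary terms vanish because $\rho\sim z^{\ell+3/2}$. Writing $\langle\cdot\rangle_q$ for the quantum expectation value, we get

$$\big\langle Qk'+\tfrac12Q'k\big\rangle_q=-h^2\big\langle z^2k'''+3zk''+k'\big\rangle_q .\tag{B1}$$

*Classical averaging.* Fix $Z$ exceeding all outer turning points by 2. Let $f$ be analytic in $z\in[0,Z]$ and in the parameters. Its classical time average $\bar f$ is a ratio of contour integrals around $[z_1,z_2]$, so it is analytic even where $z_1=z_2$. We claim that

$$Qk'+\tfrac12Q'k=f-\bar f\tag{B2}$$

has a solution with the same analyticity as $f$.

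With $\eta=rp_r$, the classical motion obeys $\dot z=2\eta$ and $\dot\eta=Q'(z)$, and its orbits are the curves $\eta^2=Q$. The period $T_r$ is analytic by Appendix A. The function of the initial point

$$F(z,\eta)=\frac1{T_r}\int_0^{T_r}t\,[f(z(t))-\bar f\,]\,dt$$

is therefore analytic, and it satisfies $\dot F=f-\bar f$. By time reversal it is odd in $\eta$, so $F=\frac12\eta\,\tilde k(z,\eta^2)$ with $\tilde k$ analytic. Then $k(z)=\tilde k(z,Q(z))$ solves (B2) in a neighbourhood of $[z_1,z_2]$. On the rest of $[0,Z]$ we have $Q\ne0$, and the linear equation continues $k$ analytically. This proves the claim.

We cut off $k$ in $[Z-1,Z]$. The exponential decay of the eigenfunctions in the forbidden region makes the resulting error $O(h^\infty)$, uniformly. Equations (B1) and (B2) then give $\langle f\rangle_q=\bar f+h^2\langle f_1\rangle_q+O(h^\infty)$, with $f_1=-(z^2k'''+3zk''+k')$ cut off in the same way. Repeating the step twice, we obtain

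$$\langle f\rangle_q=\bar f+h^2\bar f_1+O(h^4).$$

*Integration from the harmonic oscillator.* Take $f=\partial_sV_s$. The Hellmann-Feynman theorem gives $de/ds=\langle f\rangle_q$, while the classical action satisfies $\partial_sJ=-J_e\bar f$. Along an eigenvalue, therefore,

$$\frac{dJ}{ds}=h^2J_e\bar f_1+O(h^4).\tag{B3}$$

In the allowed region, $J$ lies between $S_d/2\pi$ and $S_c/2\pi$. Both tend to 0 and to $\infty$ with $e$, uniformly in $s$. Since (B3) changes $J$ only by $O(h^2)$, a continuity argument from either end of the path keeps $e$ in a fixed compact subset of $(0,\infty)$.

At $s=0$ we have $J=e=h(2I+L)$ exactly. Let $e_0(s)$ solve $J=h(2I+L)$. Integrating (B3) gives first $e=e_0+O(h^2)$, and then

$$e=e_0+h^2e_2+O(h^4),\qquad e_2=\frac1{J_e}\int_0^s J_e\bar f_1\,ds',$$

where all quantities in $e_2$ are evaluated at $e_0$. The function $e_2$ and all its derivatives with respect to $hI$ and $hL$ are $O(s)=O(\lambda)$. Multiplication by $n$ gives (9).

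## References

[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] R. Balian and C. Bloch, Ann. Phys. (N.Y.) **69**, 76 (1972).

[3] V. M. Strutinsky and A. G. Magner, Sov. J. Part. Nucl. **7**, 138 (1976).

[4] M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A **349**, 101 (1976).

[5] M. Brack and R. K. Bhaduri, *Semiclassical Physics* (Westview, 2003).

[6] M. Brack, M. Ögren, Y. Yu and S. M. Reimann, J. Phys. A **38**, 9941 (2005); arXiv:nlin/0505060.

[7] Y. Yu, M. Ögren, S. Åberg, S. M. Reimann and M. Brack, arXiv:cond-mat/0502096.

[8] P. J. Richens, J. Phys. A **15**, 2101 (1982).

[9] J. Kaidel and M. Brack, Phys. Rev. E **70**, 016206 (2004).

[10] J. Møller-Andersen and M. Ögren, arXiv:1312.7788.

[11] A. G. Magner, A. A. Vlasenko and K. Arita, arXiv:1304.1440; A. G. Magner, M. V. Koliesnik and K. Arita, arXiv:1604.06268.

[12] Y. Colin de Verdière, Math. Z. **171**, 51 (1980).

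[13] P. M. Bleher, Duke Math. J. **74**, 45 (1994).

[14] A. Córdoba, C. Fefferman and L. Seco, Rev. Mat. Iberoamericana **11**, 165 (1995).

[15] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986).

[16] J. D. Vaaler, Bull. Amer. Math. Soc. **12**, 183 (1985).

[17] B. Helffer and D. Robert, J. Funct. Anal. **53**, 246 (1983); M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), Chs. 8 and 9. For the $h^2$ coefficient, see also [5], Ch. 4.

[18] N. Bleistein, Comm. Pure Appl. Math. **19**, 353 (1966).

[19] P. Leboeuf and A. G. Monastra, Ann. Phys. (N.Y.) **297**, 127 (2002).

[20] R. Castelli, arXiv:1509.08662; D. Rojas, arXiv:1710.08133.

[21] R. J. Swenson and S. H. Danforth, J. Chem. Phys. **57**, 1734 (1972).

[22] B. Simon, Ann. Phys. (N.Y.) **58**, 76 (1970).
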